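\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}

\begin{document}
\title{Superfluidity of a Fermi Liquid in Nanotubes:\\ Estimates Uniform in the Particle Number,\\ the Length and the Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maslov concluded from variational equations that a Fermi liquid in a nanotube is superfluid, but only in a ``quasithermodynamic'' regime. We prove superfluidity for the many-particle Schr\"odinger equation itself, with smooth axial potentials, and show that it survives the thermodynamic limit. Below the Landau velocity, a flow along a rough tube keeps its momentum for a time exponentially large in $1/\max(h,T)$, where $h$ is the semiclassical parameter and $T$ the temperature. The constants do not depend on the particle number, the length or the radius.
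\end{abstract}

\textbf{1.} We start from the variational equations, which determine the critical velocity. Consider fermions in a closed tube $(\mathbb R/L\mathbb Z)\times r\Sigma$, $L\ge1$. Here $\Sigma$ is a bounded plane domain with the Dirichlet condition, or a square with the Born--von Karman condition. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_j\Big(-\frac{h^2}2\Delta_j+U(x_j)\Big)+h\sum_{i<j}V(x_i-x_j),
\end{equation}
where $x_j$ is the axial coordinate of particle $j$. The interaction is the $L$-periodization of a fixed real even function $V$ that is holomorphic for $|\mathrm{Im}\,x|<2$ and is $O(e^{-2|\mathrm{Re}\,x|})$ there. No sign is imposed on $V$ or on $\wh V(q)=\int Ve^{-iqx}dx$, so repulsion at short distances and attraction at long distances is allowed. The potential $U$ of the wall is real, $L$-periodic and holomorphic in the same strip. We write $\|U\|$ for its supremum in the strip.

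Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $-\Delta$ on $\Sigma$, repeated for spin if there is spin. We take the Fermi momentum of the lowest channel as the unit. The open channels $m=1,\dots,M$ are those with $h^2(\mu_m-\mu_1)<r^2$, and their Fermi velocities are
$$u_m=\sqrt{1-h^2(\mu_m-\mu_1)/r^2}.$$
A flow of velocity $v$ has the Fermi points $p_s=v+\sigma u_m$, where $s=(m,\sigma)$ and $\sigma=\pm1$.

In the Vlasov equation, channel $m$ fills the region between two curves $p=\pi_s(x,t)$. For $U=0$ they satisfy
$$\partial_t\pi_s+\pi_s\partial_x\pi_s+\partial_x(V*\varrho)=0,\qquad \varrho=\frac1{2\pi}\sum_s\sigma\pi_s .$$
The variational equations at $\pi_s=p_s$ have the frequencies $\lambda=vq\pm u|q|$. Here $u$ is one of the $u_m$ or a root of
\begin{equation}\label{disp}
1+\wh V(q)\chi(u)=0,\qquad \chi(u)=\frac1\pi\sum_{m=1}^M\frac{u_m}{u_m^2-u^2}.
\end{equation}
The Landau criterion requires $|v|<u$ for all these branches and all $q$. Since $\wh V(q)\to0$ at infinity, it gives the critical velocity
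\begin{equation}\label{vc}
v_c=\sup\{u\in[0,u_M):\ w\chi(u)<1\},\qquad w=\sup_q\big(-\wh V(q)\big)\ge0 .
\end{equation}
We put $v_c=0$ if the set is empty. For one channel and $w<\pi$ we have $v_c=\sqrt{1-w/\pi}$. Since channel $M+1$ is closed,
\begin{equation}\label{thin}
v_c\le u_M\le\frac hr\sqrt{\mu_{M+1}-\mu_M},\qquad u_M^2\le\frac{\mu_{M+1}-\mu_M}{\mu_{M+1}-\mu_1}.
\end{equation}
By Weyl's law the last fraction tends to zero as $M\to\infty$. Thus $v_c$ stays away from zero only if $r\le Ch$.

Maslov argued that the thinness of the capillary, rather than a Bose condensate, is responsible for superfluidity \cite{M2,M3}. In \cite{M1} he dropped the earlier assumption $1/N\ll r/L$ and gave the eigenvalues of the variational equations for the pair series of ultrasecond quantization. He concluded that a Fermi liquid is superfluid when the transverse wave vector vanishes and unstable otherwise, that the critical velocity is bounded by a quantity of order $h/r$, and that the effect belongs to quasithermodynamics and not to the thermodynamic limit. These conclusions rest on the spectrum of the linearized equations. They include no estimate for the $N$-particle evolution and no interaction with a rough wall.

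The rigorous mean-field limits for fermions in \cite{NS,BPS,FPS} hold on bounded time intervals, or have errors that grow at least exponentially in time. Kinetic theory predicts much more. In one dimension the current should relax only when a hole crosses the bottom of the band, which is exponentially rare \cite{MRM,MA}. That mechanism is the one used below. The lifetime bounds of \cite{YSL} assume a local energy gap, whereas a moving Fermi sea is gapless. Slow relaxation of momentum by umklapp in low-density states is treated in \cite{Umk}. We know of no earlier proof of an exponential lifetime for the current of an interacting Fermi liquid up to the Landau velocity.

\textbf{2.} We now describe the flowing liquid. Following the idea of Penrose and Lebowitz \cite{PL}, we use a Gibbs state on a restricted set of configurations.

Let $|v|<v_c$, and let $a_{m,p}$, $p\in(2\pi h/L)\mathbb Z$, be the annihilation operators. The moving Fermi sea $\Omega$ is the state in which the modes $|p-v|\le u_m$, $m\le M$, are filled. It contains $N_0\asymp L/h$ particles. For small $\delta>0$ let $I_s$ be the set of modes of channel $m$ with $|p-p_s|\le\delta$, and let $N_s$ count the particles in $I_s$. Let $\cF$ be the finite-dimensional space of states that agree with $\Omega$ outside the windows $I_s$. On $\cF$, for $h\le\delta$, the particle number and the total axial momentum satisfy
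$$N=N_0(1+O(\delta)),\qquad P=N_0(v+O(\delta)).$$

Fix $\vt\in C_0^\infty(-1,1)$ with $0\le\vt\le1$ and $\vt=1$ on $[-\frac34,\frac34]$. Put $\vt_s(p)=\vt((p-p_s)/\delta)$, $e_s(p)=(p^2-p_s^2)/2$ and
$$\psi_s(x)=L^{-1/2}\sum_p\vt_s(p)e^{ipx/h}a_{m,p},\qquad
\rho(x)=\sum_s\big(\psi_s^*\psi_s(x)-\langle\Omega,\psi_s^*\psi_s(x)\Omega\rangle\big).$$
On $\cF$ define
\begin{equation}\label{K}
K=\sum_s\sum_{p\in I_s}e_s(p)a^*_{m,p}a_{m,p}+\int U\rho\,dx+\frac h2\iint V(x-y)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
The initial state is $\om=e^{-K/T}/\Tr e^{-K/T}$. For $T=0$ it is the normalized projection onto the ground states of $K$. The restriction to $\cF$ concerns only the initial state. The evolution $\om_t=e^{-itH/h}\om e^{itH/h}$ is that of the full Hamiltonian \eqref{H}. We write $\om(X)=\Tr\om X$.

\textbf{3.} The result is as follows.

\medskip\noindent\textbf{Theorem.} {\it Fix $\Sigma$, $V$ and $\gamma>0$. For every sufficiently small $\delta>0$ there are $\eps,c,h_0>0$ with the following property. Let $L\ge1$ and $r>0$ be arbitrary, and let
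$$h\le h_0,\qquad |v|\le v_c-\gamma,\qquad \|U\|\le\eps,\qquad 0\le T\le\frac{\eps}{\ln(1/h)}.$$
Put $\tau=\max(h,T)$. Then
\begin{equation}\label{main}
|\om_t(P)-\om(P)|\le N_0\,e^{-c/\tau}\qquad\text{for }|t|\le e^{c/\tau},
\end{equation}
and for all $t$
\begin{equation}\label{trace}
\|\om_t-\om\|_1\le|t|\,L^2e^{-c/\tau}.
\end{equation}
Both estimates also hold with $\om$ replaced by an individual vector of a joint eigenbasis of $K$ and the $N_s$, except for a set of vectors of total Gibbs weight at most $e^{-c/\tau}$. Each non-exceptional vector $\Psi$ has a definite particle number and satisfies $\|(H-E)\Psi\|\le L^2e^{-c/\tau}$ for some real $E$.}
\medskip

In \eqref{main} one may fix $h$, $T$, $r$ and let $N,L\to\infty$. This is the thermodynamic limit, in which a particle interacts with a number of others that does not grow with $N$. The wall potential may be a fixed fraction of the Fermi energy along the whole tube, and the interaction need not be weak. Excited transverse channels carry the current as well. By \eqref{thin} we have $Nr/L\le C$, so the theorem lies in the range that the assumption $1/N\ll r/L$ excluded.

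The threshold $v_c$ is exactly the one at which the Landau criterion fails. The form $e^{c/h}$ of the lifetime cannot be improved in general. To see this, take $V=0$, $L=2\pi$ and $U=2\kappa\sum_{1\le n\le3/h}\cos2nx$ with $\kappa=e^{-13/h}$. The free one-particle motion has period $4\pi/h$. The average of $U$ over this motion is $\kappa S$, where $S$ exchanges $p$ and $-p$ for $0<|p|\le3$. The propagator over one period is therefore $\exp(-4\pi i\kappa S/h^2)+O(\kappa^2h^{-C})$. After the whole number of periods closest to the time $\pi h/2\kappa$, all occupied momenta have changed sign, up to an error $O(\kappa h^{-C})$.

Estimate \eqref{trace} also covers three-dimensional potentials in the Born--von Karman geometry of \cite{M1}. Suppose $U$ and $V$ are $r$-periodic in the transverse variables, and are bounded and holomorphic in these variables in a strip of fixed width. Then they differ from their cross-sectional means by $O(e^{-c/r})=O(e^{-c'/h})$. If the means satisfy our hypotheses, this adds only $C|t|L^2h^{-3}e^{-c'/h}$ to \eqref{trace}.

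The theorem does not cover hard cores or interactions whose range is shorter than the radius, and we do not prove that the current decays above $v_c$. Our reference state is the Fermi sea, so we neither use nor verify the formulas of \cite{M1} for the pair series. The proof is given in the appendix.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Restricted Gibbs States of a Moving Fermi Sea}

We first show that the self-consistent field is small in every state of moderate free energy. We deduce that deep holes are exponentially rare. It follows that $H$ nearly commutes with $\om$ locally, and a propagation estimate turns this into \eqref{main}.

The number of particles in each channel is conserved. We therefore omit the closed channels and the transverse energy, and work in the Fock space over $L^2(\mathbb R/L\mathbb Z;\mathbb C^M)$. We write $H_0=d\Gamma(p^2/2)$, $k=p/h$, and $d$ for the distance on the circle. Constants $c,C$ depend only on $\Sigma,V,\gamma,\delta$. We take $h_0$ so small that $1/h\le e^{\eps/\tau}$.

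By \eqref{thin}, $M\le C$. Also $\gamma\le|p_s|\le2$. For $v'=|v|+\gamma/2$ we have $w<1/\chi(v')$, $\chi(v')\le C$ and $\chi(v')-\chi(v)\ge\gamma^2/4\pi$. Since $\chi(v)=\frac1{2\pi}\sum_s|p_s|^{-1}$, for small $\delta\le\gamma/4$ we get
\begin{equation}\label{margin}
\frac1{\chi_\delta}-w\ge c,\qquad \chi_\delta=\frac1{2\pi}\sum_s\frac1{|p_s|-\delta}.
\end{equation}
Put $Y=hV*\rho$ and $W=U+Y$. Since $\|\psi_s(x)\|^2\le C/h$, the holomorphic function $Y$ and its derivative are bounded in norm by $C$ for $|\mathrm{Im}\,x|\le1$. For a density matrix $\om'$ on $\cF$, let $F(\om')\ge0$ be the excess of its free energy $\om'(K)+T\Tr\om'\ln\om'$ over that of $\om$.

\medskip\noindent\textbf{Lemma 1.} {\it Let $\eta>0$. If $\eps$ and $h$ are small enough, then for all $\om'$ and all real $x$,}
$$|\om'(Y(x))|\le\eta+h^{1/2}F(\om').$$

\noindent\emph{Proof.} We compare $K$ with a classical lattice gas. Divide the circle into cells of equal length $\ell\in[h^{1/2}/2,h^{1/2}]$ with centres $x_i$, and put $\beta=2\pi h/\ell$. For small $\kappa>0$ choose a real smooth $\Phi$ supported in $|t|<(1+\kappa)/2$ with $\sum_{n\in\mathbb Z}\Phi(t+n)^2=1$. For half-integers $j$ with $(|j|+\frac12)(1+\kappa)\beta\le\delta$, define wave packets in the window $I_s$ by
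$$f(x)=\frac{\ell^{1/2}}L\sum_p\Phi\Big(\frac{p-p_f}\beta\Big)e^{ip(x-x_f)/h},\qquad p_f=p_s+\sigma j(1+\kappa)\beta,\quad x_f=x_i .$$
They are orthonormal. In $\Omega$ a packet is filled if $j<0$ and empty if $j>0$. Poisson summation gives
\begin{equation}\label{decay}
|f(x)|+|(\vt_sf)(x)|\le C_\kappa\ell^{-1/2}\big(1+d(x,x_f)/\ell\big)^{-4}.
\end{equation}
Let $\nu_f$ be the occupation number of $f$ minus its value in $\Omega$. Define the commuting operators
$$y_i=\frac h\ell\sum_{x_f=x_i}\vt_s(p_f)^2\nu_f,\qquad Y_0(x)=\ell\sum_iV(x-x_i)y_i,$$
$$K_0=\sum_fe_s(p_f)\nu_f+\frac{\ell^2}{2h}\sum_{i,i'}V(x_i-x_{i'})y_iy_{i'} .$$
We claim that
\begin{equation}\label{classical}
\|Y(x)-Y_0(x)\|+\|[a(f),K-K_0]\|\le\eta_1:=C(\eps+\kappa^{1/2})+C_\kappa h^{1/4}.
\end{equation}

Put $g=V(x-\cdot)$, and let $\Pi_s$ project onto the part of the window $I_s$ orthogonal to the packets. Then $Y(x)-Y_0(x)$ is $h\sum_sd\Gamma(A_s)$ minus its expectation in $\Omega$, where
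$$A_s=\vt_sg\vt_s\Pi_s+\sum_f\big(\vt_sg\vt_s-\vt_s(p_f)^2g(x_f)\big)|f\rangle\langle f| .$$
We use $\|d\Gamma(A_s)\|\le\|A_s\|_1$. The density of $\vt_s\Pi_s\vt_s$ is nonnegative and $\ell$-periodic, and $\Tr\Pi_s\le C(\kappa+h^{1/2})L/h$. Factoring $g$ into two square roots and applying the Schwarz inequality bounds the trace norm of the first term by $C(\kappa+h^{1/2})^{1/2}/h$. By \eqref{decay}, the term of the packet $f$ has trace norm at most $C_\kappa h^{1/2}(1+d(x,x_f))^{-2}$, and these sum to at most $C_\kappa h^{-1/2}$. This proves the first bound in \eqref{classical}.

Next,
$$[a(f),K]=a(e_sf)+\frac12\int\overline{(\vt_sf)(x)}\,\{W(x),\psi_s(x)\}\,dx .$$
The contribution of $U$ has norm at most $\eps$. By \eqref{decay}, replacing $Y(x)$ by $Y(x_f)$ costs $C_\kappa\ell^{3/2}h^{-1/2}\le C_\kappa h^{1/4}$ and leaves $\frac12\{Y(x_f),a(\vt_s^2f)\}$. Freezing $e_s$ and $\vt_s^2$ at $p_f$ costs $C\beta$. Replacing $Y$ by $Y_0$ then gives $[a(f),K_0]$. This proves \eqref{classical}.

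Now we reset packets to their values in $\Omega$. Let $b=a(f)$ for $j>0$ and $b=a^*(f)$ for $j<0$. The map $\om'\mapsto bb^*\om'bb^*+b\om'b^*$ traces out one two-level system and replaces it by a pure state. It lowers the entropy by at most $\ln2$ and sets $\nu_f=0$. It changes the expectation of a self-adjoint $X$ by at most $3\|[X,b]\|$, because
$$bb^*Xbb^*+b^*Xb-X=bb^*[X,bb^*]+b^*[X,b].$$

In a fixed cell and window, $n$ excited packets on one side of the Fermi point have $\sum|j|\ge n^2/2$. Their kinetic energy is at least $(|p_s|-\delta)\beta n^2/2$. By the Schwarz inequality in $s$, the kinetic term of $K_0$ in cell $i$ is at least $\ell y_i^2/(2h\chi_\delta)$. The matrix $\ell V(x_i-x_{i'})$ has the eigenvalues $\sum_n\wh V(q+2\pi n/\ell)\ge-w-Ce^{-1/\ell}$. By \eqref{margin}, resetting all packets in a set $A$ of cells lowers $hK_0$ by at least
$$c\,\ell\sum_{i\in A}y_i^2-\ell^2\sum_{i\in A,\ i'\notin A}|V(x_i-x_{i'})y_iy_{i'}| .$$

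Take $A=\{i:d(x_i,x)\le R\}$ and average over $R>0$ with the density $ae^{-aR}$, $a\le1$. The event $i\in A$ has probability $g_i=e^{-ad(x_i,x)}$. The event $i\in A$, $i'\notin A$ has probability at most $a\,d\,e^{d/2}\sqrt{g_ig_{i'}}$, where $d=d(x_i,x_{i'})$. For a small fixed $a$ the second sum is therefore absorbed by the first. On average at most $C/h$ packets are reset, and the resulting states have $F\ge0$. Hence
$$\om'\Big(\ell\sum_ig_iy_i^2\Big)\le C\big(hF(\om')+\eta_1+T\big).$$
Since $Y_0(x)^2\le C\ell\sum_ig_iy_i^2$, we obtain
$$|\om'(Y(x))|\le\eta_1+C(\eta_1+T)^{1/2}+Ch^{1/2}+h^{1/2}F(\om').$$
Choose first $\kappa$ and $\eps$, and then $h$. \hfill$\square$

\medskip
Let $\cN$ count the particles outside the sea and the holes inside it whose momenta are at distance more than $\delta/2$ from the Fermi points of their channel.

\medskip\noindent\textbf{Lemma 2.} {\it For small $\eps$ and $h$ we have $\om(\cN)\le Le^{-c/\tau}$. The constant $c$ is not affected by decreasing $\eps$ or $h_0$ further.}

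\medskip\noindent\emph{Proof.} We use a form of the energy--entropy inequality of Roepstorff, Araki and Sewell \cite{Ro,AS}. For an operator $B$ on $\cF$ with $z=\om(B^*B)>0$,
\begin{equation}\label{ee}
zF(B\om B^*/z)\le\om(B^*[K,B])+Tz\ln(\|B\|^2/z).
\end{equation}
For $T=0$ this is an identity. For $T>0$, put $B_*=B/\|B\|$ and $\varphi(x)=x\ln x$. Jensen's inequality in an eigenbasis of $B_*\om B_*^*$ gives $\Tr\varphi(B_*\om B_*^*)\le\Tr B_*\varphi(\om)B_*^*$. Substituting $T\ln\om=\mathrm{const}-K$ yields \eqref{ee}.

Fix $s$. Upper signs refer to particles, with $b_p=a_{m,p}$, and lower signs to holes, with $b_p=a^*_{m,p}$. Put $\xi(p)=\pm\sigma(p-p_s)$ and $\wt e=\pm e_s$. On $I_s$ we have $|\wt e|\le3\delta$, and $\wt e\ge\gamma\xi/2$ where $\xi\ge0$. With $\alpha=\alpha_0h/\tau$ and a small $\alpha_0$, define
$$B_j(x)=L^{-1/2}\sum_{p\in I_s}\vt_s(p)^je^{\alpha\xi(p)/h}e^{\pm ipx/h}b_p,\qquad Z=\sum_{p\in I_s}e^{2\alpha\xi(p)/h}\om(b_p^*b_p).$$
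The commutator $[\psi_s(x),Y(x)]$ is $\psi_s(x)$ acted on by a Fourier multiplier bounded by $hL^{-1}\sum_q|\wh V(q)|\le Ch$. We use this to place $W$ on the left in $[b_p,K]$, and then shift the contour by $x\to x-i\sigma\alpha$, as in the Combes--Thomas method \cite{CT}. This gives
\begin{equation}\label{CT}
\begin{aligned}
\int B_j^*[K,B_j]\,dx={}&-\sum_p\vt_s^{2j}e^{2\alpha\xi/h}\big(\wt e+O(h)\big)b_p^*b_p\\
&\mp\int B_{2j+1}^*(x)W(x-i\sigma\alpha)B_1(x)\,dx .
\end{aligned}
\end{equation}

Suppose that $Z\ge|I_s|e^{\alpha\delta/2h}$. Apply \eqref{ee} to $B_j(x)$ and integrate over $x$. Call the integral of the left side $F_j\ge0$. We have $\int\om(B_j^*B_j)dx\le Z$ and $L\|B_j\|^2\le|I_s|e^{2\alpha\delta/h}$. By concavity, the logarithmic term contributes at most $TZ(1+2\alpha\delta/h)\le(\eps+2\alpha_0)Z$.

For $j=1$, \eqref{CT} now gives $F_1\le CZ$. Since $\|W(x-i\sigma\alpha)-Y(x)\|\le\eps+C\alpha_0$, Lemma 1 applied to the normalized states $B_1(x)\om B_1(x)^*$ gives
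$$\Big|\int\om\big(B_1^*W(x-i\sigma\alpha)B_1\big)dx\Big|\le(\eps+C\alpha_0+\eta)Z+h^{1/2}F_1 .$$
For $j=0$, the inequality $F_0\ge0$ then implies
$$\sum_pe^{2\alpha\xi/h}\,\wt e\,\om(b_p^*b_p)\le C(\eps+\alpha_0+\eta+h^{1/2})Z .$$
The modes with $\xi<\delta/8$ contribute at most $|I_s|e^{\alpha\delta/4h}\le Ze^{-\alpha_0\delta/4\tau}$ to $Z$. So the left side is at least $(\gamma\delta/16-4\delta e^{-\alpha_0\delta/4\tau})Z$. This is a contradiction if first $\alpha_0,\eta$ and then $\eps,h$ are small.

Therefore $Z<|I_s|e^{\alpha\delta/2h}$, and $\sum_{\xi>\delta/2}\om(b_p^*b_p)\le|I_s|e^{-\alpha_0\delta/2\tau}$. Finally, $|I_s|\le CL/h\le CLe^{\eps/\tau}$. \hfill$\square$

\medskip
Let $\wh K$ be the operator \eqref{K} on the whole Fock space, with its first term replaced by $H_0$. It leaves $\cF$ invariant, and there it differs from $K$ by an affine function of the $N_s$. From now on we use only three properties of $\om$: it is supported in $\cF$, it commutes with $\wh K$ and $N$, and it satisfies Lemma 2. By Markov's inequality the non-exceptional eigenvectors in the theorem have these properties too, with a smaller $c$.

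For $Q\ge4/h$ put $\Theta_Q(k)=\exp(-e^{-Q}\cosh k)$ and $\phi_m(x)=a_m(\Theta_Q\delta_x)$. Define
$$n_Q=\sum_m\phi_m^*\phi_m-\frac{N_0}L,\qquad H_Q=H_0+\int Un_Q\,dx+\frac h2\iint V(x-y)n_Q(x)n_Q(y)\,dx\,dy .$$
Here $\|\phi_m(x)\|^2\le CQ$. The operator $H_\infty$, obtained by putting $\Theta=1$, differs from $H$ by an affine function of $N$.

We have $0\le1-\Theta_Q\le e^{-Q}\cosh k$. Conjugation by $\cosh k$ takes $U$ and $e^{iqx}$ to operators of norm at most $2\eps$ and $e^{|q|}$, respectively. Moreover $L^{-1}\sum_q|\wh V(q)|e^{|q|}\le C$. Expanding $V$ in its Fourier series, we find for $N$-particle vectors
\begin{equation}\label{UV}
\|(H_\infty-H_Q)\Psi\|\le CN^2e^{-Q}\|(\cosh k_1)\Psi\| .
\end{equation}

\noindent\textbf{Lemma 3.} {\it We have $H_Q-\wh K=\int D(x)dx$, where the $D(x)$ are bounded and self-adjoint, and}
\begin{equation}\label{D}
\Big(\frac1L\int\om(D(x)^2)dx\Big)^{1/2}\le Q^Ce^{-c_1/\tau},\qquad \|[D(x),X]\|\le Q^C\varrho^{-2}\|X\| .
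\end{equation}
{\it The second estimate holds for every $X$ generated by fields supported at distance at least $\varrho\ge1$ from $x$.}

\medskip\noindent\emph{Proof.} Let $g$ be the even convolution kernel whose multiplier is a fixed smooth function of $hq/\delta$, equal to $1$ near zero and to $0$ for $|hq|\ge\delta/10$. By analyticity, $U'=U-g*U$ and $V'=V-g*V*g$ satisfy $\|U'\|_\infty+\|V'\|_1\le Ce^{-c/h}$. Put $\wt\rho=g*\rho$ and $G=g*(n_Q-\rho)$. We take
$$D=UG+\frac h2\{G,V*\wt\rho\}+\frac h4\{G,V*G\}+D',$$
$$D'=U'(n_Q-\rho)+\frac h4\big(\{n_Q,V'*n_Q\}-\{\rho,V'*\rho\}\big).$$
All kernels and test functions here decay faster than any power, with constants bounded by powers of $Q$. Restricting the test functions to the $\varrho$-neighbourhood of $x$ changes $D(x)$ by at most $Q^C\varrho^{-2}$, and gives an even operator that commutes with $X$. This proves the second estimate.

Call a family $A(x)$ negligible if $L^{-1}\int\om(A^*A)dx\le Q^Ce^{-c/\tau}$. This property is preserved by multiplication on the left by operators of norm at most $Q^C$, and by convolution with integrable kernels. The family $D'$ is negligible. It remains to treat $G(x)$ and $G(x)\wt\rho(x+y)$, uniformly in $y$.

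In each channel write $1=\vt_++\vt_-+\vt_{\rm in}+\vt_{\rm out}$. Here $\vt_{\rm in}$ is supported inside the sea and $\vt_{\rm out}$ outside it, both at distance at least $3\delta/4$ from the Fermi points. For $|p|\le3$ we have $1-\Theta_Q\le e^{-1/h}$. So, up to an error of norm $Q^Ce^{-1/h}$,
$$\phi=\psi_++\psi_-+\psi_{\rm in}+\psi_{\rm out},$$
where the last two fields have the multipliers $\vt_{\rm in}$ and $\Theta_Q\vt_{\rm out}$. In $G$ the terms $\psi_\pm^*\psi_\pm$ cancel. Convolution with $g$ annihilates products of fields whose momenta are more than $\delta/10$ apart. Hence in each remaining product both fields may be restricted to momenta at distance at least $5\delta/8$ from the Fermi points, and both lie outside the sea or both inside it. In the latter case we reverse their order, which adds a constant.

Thus $G$ is a finite sum of terms $\pm g*(\varphi\,\mathsf b)$, plus a constant and an error of norm $Q^Ce^{-1/h}$. Here $\varphi$ is a field of norm at most $CQ^{1/2}$, and $\mathsf b$ is a field that annihilates excitations at distance at least $5\delta/8$. The constant is $O(Q^Ce^{-1/h})$, as one sees by taking the expectation in $\Omega$. By Parseval's identity and Lemma 2, $\mathsf b$ is negligible, and hence so is $G$.

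Finally, $[\mathsf b(x),\wt\rho(x+y)]$ is again a family of translates in $x$ of a single field. Its multiplier is bounded by $Q^C$, and it annihilates excitations at distance at least $5\delta/8-\delta/10>\delta/2$. It is therefore negligible, and so is $G(x)\wt\rho(x+y)$. \hfill$\square$

\medskip
To pass to arbitrary $L$ we need a locality estimate. Lieb--Robinson bounds for continuum fermions are known with an ultraviolet cutoff \cite{GNRS,HLS}, and in one dimension without one \cite{LLS}. We prove the version that we need, because its dependence on $h$ and $t$ matters. The comparison of successively larger regions follows the idea of Dobrushin and Fritz \cite{DF}.

For $j=0,1$ consider the observables
$$O_x=\sum_ma_m^*(\Theta_{4/h}\delta_x)\,a_m(p^j\Theta_{4/h}\delta_x),\qquad \|O_x\|\le C/h,\qquad \int O_x\,dx=d\Gamma(p^j\Theta_{4/h}^2).$$
Write $X(t)$ and $X^Q(t)$ for the Heisenberg evolutions under $H$ and $H_Q$.

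Let $\zeta$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ for $d(\cdot,x)\le R$ and to $0$ for $d(\cdot,x)\ge R+1$. On the doubled one-particle space take the rotation through the angle $\arccos\zeta$, and let $\cU$ be its second quantization. Let $\cE_RX$ be the compression of $\cU^*X\cU$ to the vacuum of the second copy. The map $\cE_R$ is unital and completely positive. It multiplies each field in a normally ordered product by $\zeta$, so $\cE_RX$ is supported within $R+1$ of $x$. Also $\|\cE_RX-X\|\le\|[X,\cU]\|$, and $\cE_R$ is the identity for $R\ge L/2$.

\medskip\noindent\textbf{Lemma 4.} {\it Let $R\ge((1+|t|)/h)^{100}$ and $Q=R^{3/5}$. For small $h$,}
\begin{gather}
\|O_x^Q(t)-\cE_{R'}O_x^Q(t)\|\le e^{-R'/2}\qquad(R'\ge R),\label{LR}\\
|\om(O_x(t))-\om(O_x^Q(t))|\le CR^{-1/40}.\label{cut}
\end{gather}

\noindent\emph{Proof.} Let $t\ge0$. For a test function $f$ put $f_t=e^{itp^2/2h}f$. Duhamel's formula reads
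\begin{equation}\label{Duh}
a(f)^Q(t)=a(f_t)-\frac i{2h}\int_0^t\!\!\int\overline{(\Theta_Qf_{t-t'})(y)}\,\{U(y)+hV*n_Q(y),\phi(y)\}^Q(t')\,dy\,dt' .
\end{equation}
We have $|\Theta_Q(k\pm\frac32i)|\le\exp(-ce^{-Q}\cosh k)$. Let $f=\Theta_Q^n\delta_z$ with $n=1,2$. Since $t\le Q$, Plancherel's theorem on the line gives
$$\|e^{\frac32|\cdot-z|}f_t\|_2\le CQ^{1/2}e^{CQt}.$$
On the circle it follows that $\|e^{d(\cdot,z)}f_t\|_1$ and $e^{\varrho}\|1_{d(\cdot,z)>\varrho}f_t\|_2$ obey the same bound.

Take $\cU$ with the radius $R'$. Then $\|[a(f),\cU]\|\le\sqrt2\,\|1_{d(\cdot,x)>R'}f\|_2$. Put
$$J(t)=\sup_{m,z}e^{-d(z,x)}\|[\phi_m(z)^Q(t),\cU]\| .$$
From \eqref{Duh} and the decay of $V$,
$$J(t)\le CQ^{1/2}e^{CQt-R'}+\frac{CQ^{3/2}}h\int_0^te^{CQ(t-t')}J(t')\,dt' .$$
Gronwall's inequality gives $J(t)\le CQ^{1/2}\exp(CQ^{3/2}t/h-R')$, and $CQ^{3/2}t/h\le R/8$. The test functions in $O_x$ satisfy the same weighted bounds with an extra factor $Q$. One more application of \eqref{Duh} proves \eqref{LR}.

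For \eqref{cut}, divide the circle into intervals of length between $1$ and $2$, with $n_i$ particles in the $i$th. Neumann bracketing and the Pauli principle give $H_0\ge\sum_i(ch^2n_i^3-Cn_i)$. The interaction is at least $-Ch\sum_in_i^2$. Hence, for some $C_1$,
\begin{equation}\label{stab}
H+C_1N\ge\tfrac12H_0+N .
\end{equation}
Let $\mathcal S$ be the spectral subspace $H+C_1N\le E:=R^{11/10}$.

We bound the momenta in $\mathcal S$ by Davies' method \cite{Da}. On $N$-particle functions antisymmetric in the last $N-1$ variables, \eqref{stab} and analyticity give
$$\mathrm{Re}\,e^{\alpha k_1}He^{-\alpha k_1}\ge h^2k_1^2/2-CN\qquad(|\alpha|\le1).$$
Differentiating $\|e^{\pm\theta k_1/\theta_0}e^{-\theta H}\Psi\|^2$ in $\theta\in[0,\theta_0]$, we obtain
$$\|e^{\pm k_1}e^{-\theta_0H}\|\le\exp\Big(\frac1{2h^2\theta_0}+C\theta_0N\Big).$$
To justify the differentiation, first compress $H$ to a bounded range of $k_1$, and then remove the bound by Fatou's lemma. The choice $\theta_0=1/(h\sqrt E)$ gives $\|e^{\pm k_1}\Psi\|\le e^{C\sqrt E/h}\|\Psi\|$ on $\mathcal S$. Since $C\sqrt E/h\le Q/4$, \eqref{UV} shows that the propagators of $H_\infty$ and $H_Q$ differ on $\mathcal S$ by at most $e^{-Q/2}$.

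Let $\om^{R'}=\om\circ\cE_{R'}$ with $R'=R$ or $2R$. In $\om$ all momenta satisfy $|p|\le3$, and so the pair density is at most $C/h^2$. Hence $\om^{R'}(H+C_1N)\le CR/h$, and the weight of $\om^{R'}$ outside $\mathcal S$ is at most $CR^{-1/10}/h$. Therefore
$$|\om^{R'}(O_x(t))-\om^{R'}(O_x^Q(t))|\le Ch^{-3/2}R^{-1/20}\le R^{-1/40}.$$
By \eqref{LR}, both $\om^R(O_x(t))$ and $\om^{2R}(O_x(t))$ are then within $2R^{-1/40}$ of $\om(O_x^Q(t))$. Apply this with $R,2R,4R,\dots$, each with its own $Q$, until the radius exceeds $L/2$. Summing the differences gives \eqref{cut}. \hfill$\square$

\medskip\noindent\emph{Proof of the theorem.} Let $X_x$ be operators of norm at most $1$, supported within $R'\ge1$ of $x$. Since $\om$ commutes with $\wh K$, we have $\om([H_Q,X_x])=\int\om([D(y),X_x])dy$. Use the first estimate in \eqref{D} for $d(x,y)\le R'+\varrho$, and the second for the other $y$. With $\varrho=e^{c_1/2\tau}$ this gives
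$$\frac1L\int|\om([H_Q,X_x])|\,dx\le Q^CR'e^{-c_1/2\tau}.$$
Write $O_x^Q(t')$ as the telescopic sum of its images under $\cE_R,\cE_{2R},\dots$. Estimate the terms by \eqref{LR}, integrate over $t'$ from $0$ to $t$, and add \eqref{cut}. We obtain
$$\frac1L\int|\om_t(O_x)-\om(O_x)|\,dx\le R^{C_2}e^{-c_1/2\tau}+CR^{-1/40}.$$
Take $R=e^{c_1/(4C_2\tau)}$. The hypothesis of Lemma 4 holds for $|t|\le e^{c/\tau}$ if $c$ and $\eps$ are small. Thus the expectations of $d\Gamma(\Theta_{4/h}^2)$ and $d\Gamma(p\Theta_{4/h}^2)$ change by at most $Le^{-c_2/\tau}$.

Initially $d\Gamma(1-\Theta_{4/h}^2)$ has expectation $O(N_0e^{-1/h})$. Since $N$ is conserved, this expectation stays below $Le^{-c_3/\tau}$. By \eqref{stab} and conservation of energy, $\om_t(H_0)\le CL/h$. The Schwarz inequality gives
$$\big|\om_t\big(d\Gamma(p(1-\Theta_{4/h}^2))\big)\big|\le CLh^{-1/2}e^{-c_3/2\tau}.$$
Since $N_0\ge cL/h$, this proves \eqref{main}.

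For the remaining assertions take $Q=4/h$. On $\cF$ we have $N\le CL/h$ and $\cosh k_1\le e^{3/h}$. So \eqref{UV} and \eqref{D} give
$$\|(H_\infty-\wh K)\om^{1/2}\|_2\le C(L/h)^2e^{-1/h}+Lh^{-C}e^{-c_1/\tau}.$$
Together with $\|\om_t-\om\|_1\le2|t|h^{-1}\|(H_\infty-\wh K)\om^{1/2}\|_2$ and $1/h\le e^{\eps/\tau}$, this proves \eqref{trace}. For a non-exceptional eigenvector $\Psi$, the same bound is the estimate of $\|(H-E)\Psi\|$. \hfill$\square$

\end{document}
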